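\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{example}[theorem]{EXAMPLE}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Geometric Characterization of the Two Spectra\\
of a Semi-Infinite Jacobi Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silva and Weder described the pairs of sequences that are the spectra of a
Jacobi operator under two boundary conditions. Their description requires the
polynomials to be dense in an $L_2$ space built from the sequences. We replace
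this requirement by an equivalent condition on the intervals between the
eigenvalues, with no assumption on the growth or the separation of the
sequences. The same quantity decides between the limit point and the limit
circle case. The result covers finite coupling constants and the
Dirichlet-Neumann pair, and it extends to non-discrete spectra. An example
shows that halving every eigenvalue shift can turn a solvable problem into an
unsolvable one.
\end{abstract}

\section{Introduction}

Let $\{e_k\}_{k=1}^\infty$ be the canonical basis of $l_2(\mathbb N)$, and let
$J$ be the closure of the operator that acts on finitely supported sequences
through the matrix
\[
\begin{pmatrix}
q_1&b_1&0&\cdots\\ b_1&q_2&b_2&\\ 0&b_2&q_3&\ddots\\ \vdots&&\ddots&\ddots
\end{pmatrix},\qquad q_k\in\R,\quad b_k>0 .
\]
Either $J=J^*$ (limit point case), or the self-adjoint extensions of $J$ are
labelled by a boundary condition at infinity $g\in\R\cup\{+\infty\}$ (limit
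circle case). As in \cite{SW}, the symbol $J(g)$ denotes $J$ in the first case
and the extension in the second. The boundary condition at the origin is varied
by putting
\[
J_h(g):=J(g)-h(\cdot,e_1)e_1,\qquad h\in\R,
\]
and $J_\infty(g)$ is the compression of $J(g)$ to the orthogonal complement of
$e_1$.

Silva and Weder \cite{SW} proved that two discrete spectra
$\sigma(J_{h_1}(g))=\{\mu_k\}_k$ and $\sigma(J_{h_2}(g))=\{\lambda_k\}_k$,
$h_1<h_2$, together with $h_1$, determine $J(g)$ and $h_2$. They also showed
that two sequences arise in this way exactly when they interlace, the series
$\sum_k(\mu_k-\lambda_k)$ converges, and the measure
\begin{equation}\label{eq:nu}
\nu=\sum_n(\mu_n-\lambda_n)\prod_{k\ne n}
\frac{\mu_k-\lambda_n}{\lambda_k-\lambda_n}\;\delta_{\lambda_n}
\end{equation}
has finite moments, with the polynomials dense in $L_2(\nu)$. The density
condition says that a multiple of $\nu$ is the spectral measure of a Jacobi
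operator. It leaves open how the eigenvalues must be placed for this to happen.
That is the question we answer.

Write $E:=\bigcup_k(\lambda_k,\mu_k)$ and $\jp x:=(1+x^2)^{1/2}$. A
\emph{chain} of length $n$ consists of disjoint compact intervals
$I_1<\dots<I_n$ and of sets $A_1,\dots,A_n$ of positive length which are
alternately $I_k\cap E$ and $I_k\setminus E$. Either kind may come first. The
functions
\[
\varphi_k(\zeta):=\int_{A_k}\frac{dt}{t-\zeta}
\]
are finite sums of logarithms. Put
\begin{equation}\label{eq:K}
K_n(s):=\inf\ \max_{1\le j\le n}\ \max_{x\in I_j}\
\jp x^{s}\,\frac{\prod_{k\ne j}|\varphi_k(x)|}{\prod_{k}|\varphi_k(\I)|},
\end{equation}
where the infimum is taken over all chains of length $n$. We prove
(Theorem \ref{thm:main}) that two infinite sequences without finite
accumulation points are the spectra of some $J_{h_2}(g)$ and $J_{h_1}(g)$, with
$h_1<h_2$, if and only if
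\begin{enumerate}[\ a)]
\item they can be enumerated so that $\lambda_k<\mu_k<\lambda_{k+1}$;
\item $\sum_k(\mu_k-\lambda_k)|\lambda_k|^m<\infty$ for $m=0,1,2,\dots$;
\item $K_n(2)\to\infty$ as $n\to\infty$.
\end{enumerate}
Moreover, $J=J^*$ if and only if $K_n(0)\to\infty$. Neither the normalizing
constants nor a function space appears in these conditions. For the pair
$J(g)$, $J_\infty(g)$ condition c) stays the same
(Theorem \ref{thm:dn}). The spectra need not be discrete if the data are given
as a spectral shift function (Theorem \ref{thm:shift}). The new part is c),
together with the limit point criterion; condition b) comes from the classical
exponential representation of Herglotz functions \cite{AD,KN,Ker}. Note that c)
involves an infimum. We do not obtain a criterion in the form of a single
series.

Uniqueness in the two-spectra problem was studied earlier in \cite{Tes}. Later
work treats two boundary conditions at infinity \cite{SW2}, mass-spring
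perturbations \cite{dRKS}, the role of the index of determinacy \cite{dRS}, and
mixed data \cite{Hat}.

The results closest to ours belong to weighted approximation, and descend from
a theorem of de Branges \cite{dB}. Suppose that $\sum_k\jp{\lambda_k}^{-a}<\infty$
for some $a$. Borichev and Sodin \cite{BS} showed that the polynomials are then
dense in $L_2(\nu)$ if and only if
\begin{equation}\label{eq:BS}
\sum_{B(\lambda)=0}\frac{1}{\nu(\{\lambda\})B'(\lambda)^2}=\infty
\end{equation}
for every function $B$ of the Hamburger class whose zeros are among the
$\lambda_k$. (Such functions are transcendental entire functions of zero
exponential type.) Poltoratski \cite{Pol} gave a form of this test without
entire functions; his proof uses that the support has zero density. Some
restriction is needed, since Example \ref{ex:many} shows that the test fails
for general sequences. For arbitrary measures, Bakan \cite{Bak1,Bak2} reduced
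density to the existence of an auxiliary weight that satisfies de Branges'
condition. Our criterion needs neither a growth hypothesis nor an auxiliary
weight, and it does not use the masses in \eqref{eq:nu}. These masses cannot
simply be replaced by the shifts $\mu_k-\lambda_k$
(Example \ref{ex:half}).

Several ideas in the proof are borrowed. The use of extreme annihilating
measures is due to de Branges. Accepting a polynomial loss and recovering it by
adding zeros is in the spirit of \cite{BS}. The removal of atoms follows
\cite{BC,BD}, and the passage from an entire function to polynomial divisors is
close to \cite{Bak1}. Level sets of the kind used in Lemma \ref{lem:rigid} are
classical in Markov's moment problem \cite{KN}. Annihilating measures with
prescribed signs are studied, for Fourier transforms, in \cite{MP}.

Section 2 collects the facts that we need on the moment problem. Section 3
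proves the criterion in terms of chains. It is applied to finite coupling
constants in Section 4, which also contains the examples, and to the
Dirichlet-Neumann pair in Section 5. The Appendix proves the version of the
exponential representation that we use.

\section{Preliminaries}

We write $\widehat\nu(\zeta):=\int(x-\zeta)^{-1}d\nu(x)$, and $\widehat\phi$
for the same transform of $\phi(x)\,dx$. The indicator function of a set $A$ is
$\chi_A$. We often use the inequality $|x-t|\le\jp x\jp t$. A measure is called
\emph{discrete} if its support has no finite accumulation point.

Let $\nu$ be a positive measure with infinite support and finite moments. It is
\emph{determinate} if no other positive measure has the same moments. The
following facts are classical \cite[Chaps. 1--4]{Akh}, \cite{Sim}.
\begin{enumerate}[(P1)]
\item Let $\nu(\R)=1$. Then $\widehat\nu(\zeta)=((J(g)-\zeta)^{-1}e_1,e_1)$ for
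some $J(g)$ if and only if the polynomials are dense in $L_2(\nu)$. In this
case $J(g)$ is unique, and $J=J^*$ if and only if $\nu$ is determinate.
\item The measure $\nu$ is determinate if and only if the polynomials are dense
in $L_2(\jp x^2\nu)$. So determinacy implies density in $L_2(\nu)$, and it is
not affected by a factor bounded away from $0$ and $\infty$.
\item Let $\nu$ be indeterminate. There is $r>0$ with the following property.
For each $n\ge2$, as $\nu^*$ runs over the positive measures with $n$ atoms
that share the moments of $\nu$ up to order $2n-2$, the values
$\widehat{\nu^*}(\I)$ fill a circle of radius at least $r$, with one point
removed.
\item Let $\nu$ be \emph{$N$-extremal}, that is, indeterminate with the
polynomials dense in $L_2(\nu)$. Then $\nu$ is discrete and $\widehat\nu=A/B$,
where $A,B,A_1,B_1$ are real entire functions of zero exponential type,
$A_1B-AB_1$ is a non-zero constant, and for each real $t$ the function
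$(A+tA_1)/(B+tB_1)$ is the transform of a positive measure with the same
moments as $\nu$.
\end{enumerate}

We handle the two inverse problems together by fixing one of the following
normalizations:
\[
\text{(R)}\quad c=1,\ \ \xi_0=0,\ \ F_0=1;\qquad\qquad
\text{(DN)}\quad c=0,\ \ \xi_0=\chi_{(0,\infty)},\ \ F_0=-1/\zeta .
\]
Let $X$ be the set of measurable functions $\xi:\R\to[0,1]$, taken modulo null
sets, such that $\int|x|^m|\xi-\xi_0|\,dx<\infty$ for all $m\ge0$. For
$\xi\in X$ put
\[
F_\xi(\zeta):=F_0(\zeta)\exp\int\frac{\xi(x)-\xi_0(x)}{x-\zeta}\,dx .
\]
The next lemma is known (cf. \cite{AD,KN,Ker}). A proof is given in the
Appendix.

\begin{lemma}\label{lem:exp}
The relation $F_\xi=c+\widehat{\nu_\xi}$ defines a bijection
$\xi\mapsto\nu_\xi$ of $X$ onto the positive measures with finite moments (of
total mass one in case {\rm(DN)}), and $\pi\xi(x)=\arg F_\xi(x+\I0)$ a.e. The
moments of $\nu_\xi$ and $\nu_{\xi'}$ agree up to order $m$ if and only if the
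moments of $\xi-\xi'$ vanish up to order $m$ in case {\rm(R)}, and up to order
$m-1$ in case {\rm(DN)}.
\end{lemma}

Let $Z(\xi)$ be the set of points having no neighborhood on which $\xi=0$ a.e.
or $\xi=1$ a.e. If $Z(\xi)$ has no finite accumulation point, then $\xi$ is an
indicator function that jumps exactly at the points of $Z(\xi)$. In this case
$F_\xi$ is meromorphic, with simple poles at the upward jumps and simple zeros
at the downward jumps. Conversely, $\xi$ has this form whenever $F_\xi$ is
meromorphic. Hence $\nu_\xi$ is discrete if and only if $Z(\xi)$ has no finite
accumulation point, and $\nu_\xi$ has infinite support if and only if $Z(\xi)$
is infinite. If $\nu_\xi$ is discrete, an \emph{interval of $\xi$} means a
bounded interval $(\lambda,\mu)$ between consecutive jumps on which $\xi=1$.

\begin{lemma}\label{lem:remove}
Let $\nu_\xi$ be discrete with infinite support, let $(\lambda,\mu)$ be an
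interval of $\xi$, and let $\xi':=\xi-\chi_{(\lambda,\mu)}$. The polynomials
are dense in $L_2(\nu_\xi)$ if and only if $\nu_{\xi'}$ is determinate.
\end{lemma}

\begin{proof}
Let $\nu'$ be $\nu_\xi$ without its atom at $\lambda$. Comparing residues in
$F_\xi=F_{\xi'}\cdot(\mu-\zeta)/(\lambda-\zeta)$, we see that $\nu_{\xi'}$ and
$\nu'$ differ by a factor bounded away from $0$ and $\infty$. The polynomials
are dense in $L_2(\nu_\xi)$ if and only if those vanishing at $\lambda$ are
dense in $L_2(\nu')$, that is, if and only if all polynomials are dense in
$L_2((x-\lambda)^2\nu')$. Since $\lambda$ lies outside the support of $\nu'$,
the claim follows from (P2). (Cf. \cite[Theorem 7]{BC}.)
\end{proof}

\section{Chains and the moment problem}

In this section $\xi\in X$ and $Z(\xi)$ is infinite. A \emph{chain for $\xi$}
consists of disjoint compact intervals $I_1<\dots<I_n$ and of functions
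$\eta_1,\dots,\eta_n$ which are alternately $\xi\chi_{I_k}$ and
$(1-\xi)\chi_{I_k}$, and which satisfy $\ell_k:=\int\eta_k\,dx>0$. We put
$\varphi_k:=\widehat{\eta_k}$ and
\[
w(x):=\frac{\prod_{k\ne j}|\varphi_k(x)|}{\prod_k|\varphi_k(\I)|},
\qquad x\in I_j ,
\]
and we define $K_n(s)$ by \eqref{eq:K}. For $\xi=\chi_E$ this agrees with the
Introduction. We say that $\xi$ \emph{has property $\mathrm B(s)$} if $K_n(s)$
does not tend to infinity. This means that there are arbitrarily long chains
with $w(x)\le C\jp x^{-s}$. Clearly, $\mathrm B(s)$ implies $\mathrm B(s')$ for
$s'<s$. Here and below, $C$ denotes constants that do not depend on the chain
or on its length.

\subsection{From chains to indeterminacy}

Decompose $\prod_k(t_k-\zeta)^{-1}$ into partial fractions and integrate
against $\prod_k\eta_k(t_k)\,dt_k$. This gives
\begin{equation}\label{eq:pf}
\prod_k\varphi_k(\zeta)=\sum_j\int\frac{\eta_j(x)}{x-\zeta}
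\prod_{k\ne j}\varphi_k(x)\,dx ,
\end{equation}
and the same identity holds for every subfamily of the chain. On $I_j$ the
product under the integral has the sign $(-1)^{j-1}$. We associate with the
chain the function $\phi$ that equals $-w\xi$ on the intervals carrying $\xi$,
equals $w(1-\xi)$ on the other intervals, and vanishes elsewhere. By
\eqref{eq:pf}, $\widehat\phi=\pm\prod_k\varphi_k/|\varphi_k(\I)|$, which is
$O(\zeta^{-n})$ at infinity. Hence
\begin{equation}\label{eq:ann}
|\widehat\phi(\I)|=1,\qquad\int x^m\phi\,dx=0\quad(0\le m\le n-2).
\end{equation}
If $w\le C\jp x^{-s}$, then also
\begin{equation}\label{eq:box}
-C\jp x^{-s}\xi\le\phi\le C\jp x^{-s}(1-\xi).
\end{equation}

\begin{lemma}\label{lem:tight}
Let $\phi$ be any function with finite absolute moments that satisfies
\eqref{eq:box} and whose moments vanish up to order $m+1$. Then
$\int\jp x^m|\phi|\,dx$ is bounded by a number that depends only on $\xi$, $C$,
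$s$ and $m$.
\end{lemma}

\begin{proof}
Take $p\in\{m,m+1\}$ even in case (R) and odd in case (DN). By \eqref{eq:box},
the function $C|x|^p\jp x^{-s}|\xi-\xi_0|$ bounds the negative part of
$x^p\phi$ in case (R), and the positive part in case (DN). Both parts have the
same integral, so $\int|x^p\phi|\,dx$ is bounded. On $[-1,1]$ we use
\eqref{eq:box} directly.
\end{proof}

\begin{lemma}\label{lem:easy}
If $\xi$ has property $\mathrm B(0)$, then $\nu_\xi$ is indeterminate. If $\xi$
has property $\mathrm B(2)$, then the polynomials are not dense in
$L_2(\nu_\xi)$.
\end{lemma}

\begin{proof}
Assume $\mathrm B(s)$ with $s\ge0$. The functions associated with the chains
are bounded in $L_\infty$, so a sequence of them, with lengths tending to
infinity, has a weak$^*$ limit $\phi$. By Lemma \ref{lem:tight}, $\phi$ has
finite absolute moments and we may pass to the limit in \eqref{eq:ann}. Thus
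$\phi\ne0$ satisfies \eqref{eq:box}, and all its moments vanish. For small
$\epsilon>0$ we have $\xi+\epsilon\phi\in X$, so $\nu_\xi$ is indeterminate by
Lemma \ref{lem:exp}.

Now let $s=2$. If $\nu_\xi$ is not discrete, density fails by (P4). Otherwise
take $(\lambda,\mu)$ and $\xi'$ as in Lemma \ref{lem:remove}. The function
$\phi':=(x-\lambda)(x-\mu)\phi$ is bounded and all its moments vanish. It is
non-negative where $\xi'=0$ and non-positive where $\xi'=1$. So
$\xi'+\epsilon\phi'\in X$ for small $\epsilon>0$, the measure $\nu_{\xi'}$ is
indeterminate, and Lemma \ref{lem:remove} applies.
\end{proof}

\subsection{Construction of chains}

The first lemma raises the exponent $s$ by inserting intervals.

\begin{lemma}\label{lem:insert}
Let $\xi,\xi'\in X$ coincide outside a bounded open interval $U$. Suppose that
there are arbitrarily long chains for $\xi'$ with $w\le C\jp x^{-s}$, each
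having exactly $K$ intervals that meet $U$. If $U$ contains at least $L$ points
of $Z(\xi)$ and $L-K$ is even, then $\xi$ has property $\mathrm B(s+L-K)$.
\end{lemma}

\begin{proof}
Fix $L$ disjoint compact intervals in $U$ centered at points of $Z(\xi)$. Each
of them can carry either $\xi$ or $1-\xi$. In each chain, replace the $K$
intervals that meet $U$ by these. As $L-K$ is even, we obtain a chain for
$\xi$. Let $\widetilde w$ be its function $w$.

Let $x$ lie in a retained interval. For a deleted interval,
\begin{equation}\label{eq:low}
|\varphi_k(x)|=\int\frac{\eta_k(t)\,dt}{|t-x|}
\ge\frac1{\jp x}\int\frac{\eta_k(t)\,dt}{\jp t}
\ge\frac{|\varphi_k(\I)|}{\jp x}.
\end{equation}
For a new interval, $|\varphi_k(x)|\le C|\varphi_k(\I)|/\jp x$, because
$x\notin U$. Hence $\widetilde w(x)\le C\jp x^{K-L}w(x)$.

Let $x$ lie in a new interval. Apply \eqref{eq:pf} to the retained intervals
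with $\zeta=x$, and use \eqref{eq:low} again. If $\phi$ is associated with the
original chain, we get
\[
\widetilde w(x)\le C\prod_{\text{retained}}\frac{|\varphi_k(x)|}{|\varphi_k(\I)|}
\le\frac{C}{\dist(x,\R\setminus U)}\int\jp t^K|\phi(t)|\,dt .
\]
For long chains this is bounded, by Lemma \ref{lem:tight} applied to $\xi'$.
\end{proof}

Next we construct chains for an arbitrary indeterminate measure, at the price
of a fixed power of $\jp x$.

\begin{lemma}\label{lem:loss}
If $\nu_\xi$ is indeterminate, there are arbitrarily long chains with
$w(x)\le C\jp x^{8}$. The number of their intervals that meet a given bounded
set is bounded independently of the chain.
\end{lemma}

\begin{proof}
\emph{Step 1: a perturbation with few sign changes.} Let $n$ be large. By (P3)
there is a measure $\nu_{\xi^*}$ with $n$ atoms that shares the moments of
$\nu_\xi$ up to order $2n-2$ and satisfies
$|F_{\xi^*}(\I)-F_\xi(\I)|\ge r/2$. The function $\xi^*$ is an indicator
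function. Its set of jumps $Y$ has $p$ points, where $p=2n$ in case (R) and
$p=2n-1$ in case (DN). Put $\phi:=\xi^*-\xi$. On the components of
$\R\setminus Y$ this function is alternately $-\xi$ and $1-\xi$. By
Lemma \ref{lem:exp} its moments vanish up to order $p-2$. Since
$F_{\xi^*}=F_\xi\exp\widehat\phi$, and by Lemma \ref{lem:tight}, there are
$\delta>0$ and $C_*$, independent of $n$, such that
\[
|\widehat\phi(\I)|\ge\delta,\qquad\int|\phi|\,dx\le C_* .
\]

\emph{Step 2: choice of points.} For $\gamma_1<\dots<\gamma_p$ put
\[
P(\zeta):=\prod_k\frac{\gamma_k-\zeta}{\jp{\gamma_k}},\qquad
v_j:=\frac1{|P'(\gamma_j)|},\qquad
\sigma_\gamma:=\sum_j(-1)^jv_j\delta_{\gamma_j}.
\]
Then $\widehat{\sigma_\gamma}=\pm1/P$ and $|P(\I)|=1$. Let $W\ge0$ with
$\int W|\phi|\,dx<\infty$, and let $\Omega\subset\{\phi\ne0\}\setminus Y$ have
full measure for $|\phi|\,dx$. We claim that there are points
$\gamma_j\in\Omega$, at which $\phi$ alternates in sign, such that
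\begin{equation}\label{eq:select}
\sum_jW(\gamma_j)v_j\le\delta^{-1}\int W|\phi|\,dx .
\end{equation}

Richter's theorem \cite[Theorem 1.24]{Sch} states that the integrals of
finitely many functions against a positive measure are reproduced by a positive
measure with finitely many atoms. We apply it to $|\phi|\,dx$ on $\Omega$. It
gives a finitely supported real measure $\sigma$ on $\Omega$, with the sign of
$\phi$ at each atom, whose moments vanish up to order $p-2$, and for which
$\widehat\sigma(\I)=\widehat\phi(\I)$ and $\int W\,d|\sigma|=\int W|\phi|\,dx$.

Consider the measures on the support of $\sigma$ that have these signs (or
vanish) at its atoms and whose moments vanish up to order $p-2$. They form a
pointed polyhedral cone. On the support of an extreme ray, the solutions of the
moment equations form a one-dimensional space. So this support has $p$ points,
and the ray is spanned by some $\pm\sigma_\gamma$. Therefore
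$\sigma=\sum_\gamma c_\gamma\sigma_\gamma$ with
$|\sigma|=\sum_\gamma|c_\gamma||\sigma_\gamma|$. Evaluating $\widehat\sigma$ at
$\I$ gives $\sum_\gamma|c_\gamma|\ge\delta$. Hence one of the sets $\gamma$
with $c_\gamma\neq0$ satisfies \eqref{eq:select}.

\emph{Step 3: a priori bounds.} Let $C_0:=(C_*+1)/\delta$, and consider any
points with $\sum_jv_j\le C_0$. Put
\[
S_1:=\sum_k\frac{\gamma_k}{\jp{\gamma_k}^2},\qquad
S_2:=\sum_k\frac1{\jp{\gamma_k}^2},\qquad
d_j:=\min\Bigl\{1,\min_{k\ne j}|\gamma_j-\gamma_k|\Bigr\}.
\]
We have $|P(\zeta)|\ge|\im\zeta|/C_0$. On the other hand, the inequality
$1+u\le e^u$ gives
\[
|P(\I/2)|^2\le e^{-3S_2/4},\qquad
|P(x+\I)|^2\le e^{S_2x^2-2S_1x}\quad(x\in\R).
\]
The first estimate bounds $S_2$. The second, at $x=\pm1$, then bounds $|S_1|$.
Moreover, $1/v_j\le|\gamma_j-\gamma_k|\,|P(\gamma_j+\I)|$ for $k\ne j$. Thus
there is $C_1$, depending only on $C_0$, such that
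\begin{equation}\label{eq:apriori}
|S_1|+S_2\le C_1,\qquad d_j\ge\exp\bigl(-C_1\jp{\gamma_j}^2\bigr).
\end{equation}
Apply this to the points given by Step 2 with $W=1$. They lie in $p$ different
components of $\R\setminus Y$, and there are $p+1$ components in all.
Consequently
\begin{equation}\label{eq:count}
\#\bigl(Y\cap[-R,R]\bigr)\le C_1\jp R^2+2,\qquad R>0 .
\end{equation}

\emph{Step 4: cells.} For $m\in\mathbb Z$ let $\omega_m$ be the maximum of
$\jp x^2$ on $[m,m+1]$. On this interval put
\[
\theta(x):=\frac1{4\omega_m}
\min\Bigl\{1,\max\bigl\{e^{-C_1\omega_m},\dist(x,Y)\bigr\}\Bigr\}.
\]
Divide $[m,m+1]$ by the points $x_0=m$,
$x_{l+1}=\min\{x_l+\theta(x_l)/2,\,m+1\}$, and then by the points of $Y$. The
resulting closed intervals are called \emph{cells}. Since $\theta$ has
Lipschitz constant at most $1/4$, each cell $Q$ satisfies
$|Q|\le\min_Q\theta$. For the same reason
$\int_{x_l}^{x_{l+1}}dx/\theta\ge4/9$, except possibly for the last $l$. By
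\eqref{eq:count},
\[
\int_m^{m+1}\frac{dx}{\theta}\le4\omega_m\Bigl(1+2(1+C_1\omega_m)\,
\#\bigl(Y\cap[m-1,m+2]\bigr)\Bigr)\le C\omega_m^3 .
\]
So $[m,m+1]$ contains at most $C\omega_m^3$ cells.

On each cell $Q\subset[m,m+1]$ with $\int_Q|\phi|\,dx>0$ define
$W_1:=\omega_m^{-4}\big/\int_Q|\phi|\,dx$, and let $W_1:=0$ elsewhere. Then
$\int W_1|\phi|\,dx\le C\sum_m\omega_m^{-1}=:C_2$. We apply Step 2 with
$W=1+W_1/C_2$, taking for $\Omega$ the interior points of these cells at which
$\phi\ne0$. The points obtained satisfy $\sum_jv_j\le C_0$, and hence
\eqref{eq:apriori}.

Let $I_j$ be the cell containing $\gamma_j$, and let
$\eta_j:=|\phi|\chi_{I_j}$. A point of $Y$ separates any two of the $\gamma_j$.
By \eqref{eq:apriori} and the definition of $\theta$, and then by
\eqref{eq:select},
\begin{equation}\label{eq:cells}
|I_j|\le\frac{d_j}{4\jp{\gamma_j}^2},\qquad
v_j\le C\jp{\gamma_j}^8\ell_j .
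\end{equation}
In particular the $I_j$ are disjoint, and we have a chain of length $p$. The
last assertion of the lemma follows from $S_2\le C_1$.

\emph{Step 5: estimate of $w$.} Let $x\in I_j$ and $k\ne j$. By
\eqref{eq:cells}, $|x-\gamma_k|\ge\frac34\max\{d_j,d_k\}$, so
\[
|\varphi_k(x)|\le\frac{\ell_k}{\dist(x,I_k)}\le
\frac{\ell_k}{|x-\gamma_k|}\Bigl(1-\frac1{3\jp{\gamma_k}^2}\Bigr)^{-1}.
\]
For every $k$ and $t\in I_k$ we have
$\re\frac{\gamma_k-\I}{t-\I}\ge1-|I_k|$, so
\[
|\varphi_k(\I)|\ge\frac{\ell_k}{\jp{\gamma_k}}
\Bigl(1-\frac1{4\jp{\gamma_k}^2}\Bigr).
\]
Since $S_2\le C_1$, these estimates give
\[
w(x)\le\frac C{\ell_j}\,
\frac{\prod_k\jp{\gamma_k}}{\prod_{k\ne j}|x-\gamma_k|}.
\]
The logarithmic derivative of the last fraction is
\[
\sum_{k\ne j}\frac1{\gamma_k-x}=\sum_{k\ne j}\frac1{\jp{\gamma_k}^2}
\Bigl(\gamma_k+x+\frac{\jp x^2}{\gamma_k-x}\Bigr).
\]
By \eqref{eq:apriori}, its modulus on $I_j$ is at most
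$C\jp{\gamma_j}^2/d_j\le C/|I_j|$. So on $I_j$ the fraction is at most $C$
times its value at $\gamma_j$, which is $v_j$. Thus
$w(x)\le Cv_j/\ell_j\le C\jp x^8$.
\end{proof}

For $N$-extremal measures no loss can be afforded, and we use a different
construction.

\begin{lemma}\label{lem:rigid}
If $\nu_\xi$ is $N$-extremal, there are arbitrarily long chains with $w\le C$.
They can be chosen to avoid any given compact interval near which $\xi=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: bands.} Take the functions in (P4), and replace $A$, $A_1$ by
$A+cB$, $A_1+cB_1$. Then $F_\xi=A/B$, the constant $\kappa:=A_1B-AB_1$ is
unchanged, and $(A+tA_1)/(B+tB_1)=F_{\xi_t}$ with $\xi_t\in X$. For $t\ne0$,
\[
\frac{F_{\xi_t}}{F_\xi}=1+\frac1H,\qquad H:=\frac{A(B+tB_1)}{t\kappa}.
\]
The function $H$ is real, entire, transcendental and of zero exponential type.
On the interval to be avoided, $F_\xi$ is finite and positive, so $AB\ne0$
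there. We fix $t\neq0$ so small that $|H|>1$ on that interval.

In the upper half-plane, $F_{\xi_t}$ and $F_\xi$ have arguments in $(0,\pi)$.
Their quotient is therefore finite, non-zero and never negative. Hence $H$
takes values in $[-1,0]$ only on the real axis. In particular $H'\ne0$ wherever
$-1<H<0$, since otherwise such values would be taken at nearby non-real points.

Call the components of $\{-1<H<0\}$ \emph{bands}. On a band, the boundary value
$\pi(\xi_t-\xi)$ of $\arg(1+1/H)$ equals $-\pi$ if $H'>0$, and $\pi$ if $H'<0$.
So $\xi=1$ on the band in the first case, and $\xi=0$ in the second. The total
length of the bands is at most $\int|\xi_t-\xi|\,dx<\infty$, and $H$ maps each
band onto $(-1,0)$. Each band contains exactly one zero of $H+1/2$. Hence there
are infinitely many bands, and the sign of $H'$ alternates from one to the
next.

Let $I_k=[\alpha_k,\beta_k]$ be the part of the $k$-th band on which
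$-3/4\le H\le-1/4$. Any finite set $S$ of consecutive indices gives a chain,
with $\eta_k=\chi_{I_k}$. The points $\alpha_k$, $\beta_k$ are the zeros of
$G:=(H+1/4)(H+3/4)$, and they are simple.

\emph{Step 2: local estimates.} The functions $H$ and $H+1$ have only real
zeros. By Hadamard's factorization, $\log(-H)$ and $\log(H+1)$ are concave on
each band. Thus $H'/H$ and $H'/(H+1)$ are decreasing there, and $|H'|$ varies
on $I_j$ by a factor of at most $3$. It follows that $|H'|\ge1/(6|I_j|)$ on
$I_j$, so
\begin{equation}\label{eq:G}
|G(x)|\ge\frac{|x-\alpha_j||x-\beta_j|}{36|I_j|^2},\qquad x\in I_j .
\end{equation}
For real $x\notin I_k$ we have
\[
|\varphi_k(x)|\le\frac{|I_k|}{\sqrt{|x-\alpha_k||x-\beta_k|}},\qquad
|\varphi_k(\I)|\ge\frac{e^{-|I_k|}|I_k|}{\sqrt{\jp{\alpha_k}\jp{\beta_k}}}.
\]
The first bound is the Cauchy-Schwarz inequality. For the second, note that
$u:=\varphi_k(\I)$ satisfies $|u|\le|I_k|$ and
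$|I_k|/\sqrt{\jp{\alpha_k}\jp{\beta_k}}=|2\sinh(u/2)|\le|u|e^{|u|}$. Since
$\sum_k|I_k|<\infty$, the chain given by $S$ satisfies, in the interior of
$I_j$,
\begin{equation}\label{eq:w2}
w(x)^2\le C\,\frac{|x-\alpha_j||x-\beta_j|}{|I_j|^2}
\prod_{k\in S}\frac{\jp{\alpha_k}\jp{\beta_k}}{|x-\alpha_k||x-\beta_k|}.
\end{equation}

\emph{Step 3: truncation.} As $G$ has zero exponential type, the theorems of
Hadamard and Lindel\"of \cite[Chap. 1]{Lev} give the following. The sums
$\sum_{0<|y|<R}1/y$ over its zeros $y$ converge as $R\to\infty$, and
\[
\Bigl|\frac{G(x)}{G(\I)}\Bigr|=\lim_{R\to\infty}\prod_{|y|<R}\frac{|x-y|}{\jp y}.
\]
Let $S_R$ be the set of $k$ for which $I_k$ meets $[-R,R]$, with $R$ large. For
a finite set $S\supset S_R$ of consecutive indices, let $\tau(S)$ be the sum of
$1/y$, in the above sense, over the zeros outside $\bigcup_{k\in S}I_k$. For
such a zero and $x\in\bigcup_{k\in S}I_k$ we have
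$|x-y|/\jp y\le1-x/y\le e^{-x/y}$. So the product in \eqref{eq:w2} is at most
$e^{-x\tau(S)}|G(\I)/G(x)|$. By \eqref{eq:G},
\[
w(x)^2\le Ce^{-x\tau(S)} .
\]

It remains to find arbitrarily large $S$ such that $x\tau(S)\ge-C$ on the
chain. We have $\tau(S_R)\to0$. By symmetry we may assume that
$\tau(S_R)\ge0$ for arbitrarily large $R$. If $\tau(S_R)=0$, or if the zeros
are bounded below, we take $S=S_R$.

Otherwise we adjoin the next intervals on the right, one at a time, which
decreases $\tau$. Eventually $\tau$ becomes negative. Indeed, once the right
end of $S_{R'}$ is reached, $\tau$ equals $\tau(S_{R'})$ plus the sum of $1/y$
over the negative zeros that belong to $S_{R'}$ but not to $S_R$. As
$R'\to\infty$, the first term tends to zero, while the second is negative and
decreasing. We stop as soon as $\tau\le0$. If $I_k$ is the last interval
adjoined, then $-2/\alpha_k\le\tau(S)\le0$. Hence
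$x\tau(S)\ge-2\beta_k/\alpha_k\ge-4$ on the chain, provided that $R$ is large.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:crit}
Let $\xi\in X$, with $Z(\xi)$ infinite. The measure $\nu_\xi$ is determinate if
and only if $K_n(0)\to\infty$. The polynomials are dense in $L_2(\nu_\xi)$ if
and only if $K_n(2)\to\infty$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lem:easy} and (P2), it suffices to assume that $\nu_\xi$
is indeterminate and to prove two things: $\xi$ has property $\mathrm B(0)$,
and $\xi$ has property $\mathrm B(2)$ if the polynomials are not dense.

Suppose first that $\nu_\xi$ is not discrete. Then some bounded open interval
$U$ contains infinitely many points of $Z(\xi)$. Take the chains of
Lemma \ref{lem:loss}. After passing to a subsequence, the number $K$ of their
intervals that meet $U$ is constant. Lemma \ref{lem:insert}, with $\xi'=\xi$
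and $L=K+10$, gives $\mathrm B(2)$.

Now let $\nu_\xi$ be discrete. Choose seven consecutive intervals of $\xi$. For
$0\le N\le7$, let $\xi^{(N)}$ be obtained from $\xi$ by putting it equal to
zero on the first $N$ of them, and let $\nu^{(N)}$ be the corresponding
measure. For $N\geq 1$, let $U_N$ be a bounded open interval that contains the
$2N$ endpoints of the deleted intervals and such that $\xi^{(N)}=0$ near its
closure.

Assume that $\nu^{(7)}$ is indeterminate, and apply Lemma \ref{lem:loss} to
$\xi^{(7)}$. By alternation, at most one interval of a chain is contained in
$U_7$, so at most three meet $U_7$. After passing to a subsequence their number
$K$ is constant. Lemma \ref{lem:insert}, with $L=13$ or $L=14$, gives
$\mathrm B(2)$, because $-8+L-K\ge2$.

Otherwise, let $N\le6$ be the least integer such that $\nu^{(N+1)}$ is
determinate. Then $\nu^{(N)}$ is indeterminate, and it is $N$-extremal in the
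sense of (P4) by Lemma \ref{lem:remove}. If $N=0$, the polynomials are dense in
$L_2(\nu_\xi)$, and Lemma \ref{lem:rigid} gives $\mathrm B(0)$. If $N\ge1$,
Lemma \ref{lem:rigid} gives chains for $\xi^{(N)}$ that avoid $U_N$ and satisfy
$w\le C$. Lemma \ref{lem:insert}, with $K=0$ and $L=2N$, then gives
$\mathrm B(2N)$, and hence $\mathrm B(2)$.
\end{proof}

\section{Rank one perturbations with finite coupling constants}

\subsection{Necessary and sufficient conditions}

In this section we use the normalization (R). Let
$m_h(\zeta):=((J_h(g)-\zeta)^{-1}e_1,e_1)$. For $h_1<h_2$, the resolvent
identity gives
\[
\mathfrak m:=\frac{m_{h_2}}{m_{h_1}}=1+(h_2-h_1)m_{h_2}.
\]
The \emph{spectral shift function} of the pair $J_{h_1}(g)$, $J_{h_2}(g)$ is
$\pi^{-1}\arg\mathfrak m(x+\I0)$. If the spectra are discrete, the poles of
$\mathfrak m$ form $\sigma(J_{h_2}(g))$ and its zeros form $\sigma(J_{h_1}(g))$
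\cite[Sec. 3]{SW}. We begin with arbitrary spectra.

\begin{theorem}\label{thm:shift}
Let $h_1\in\R$. A measurable function $\xi:\R\to[0,1]$ is the spectral shift
function of a pair $J_{h_1}(g)$, $J_{h_2}(g)$ with $h_2>h_1$ if and only if
$\xi$ has finite absolute moments, $Z(\xi)$ is infinite, and
$K_n(2)\to\infty$. In this case $h_2=h_1+\int\xi\,dx$, the operator $J(g)$ is
unique, and $J=J^*$ if and only if $K_n(0)\to\infty$.
\end{theorem}

\begin{proof}
Let $\xi$ be the spectral shift function of such a pair, and let $\rho$ be the
measure with $\widehat\rho=m_{h_2}$. By Lemma \ref{lem:exp}, $\xi\in X$ and
$\nu_\xi=(h_2-h_1)\rho$. The operator $J_{h_2}(g)$ is a self-adjoint extension
of the Jacobi operator whose first diagonal entry is $q_1-h_2$. So $\rho$ has
infinite support, and the polynomials are dense in $L_2(\rho)$ by (P1).
Theorem \ref{thm:crit} gives $K_n(2)\to\infty$.

Conversely, assume the three conditions. The leading term of $F_\xi-1$ at
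infinity shows that $\Delta:=\nu_\xi(\R)=\int\xi\,dx$. Put $h_2:=h_1+\Delta$.
By Theorem \ref{thm:crit} and (P1), $\nu_\xi/\Delta$ is the spectral measure of
a unique self-adjoint extension $\widetilde J$ of a Jacobi operator. For
$J(g):=\widetilde J+h_2(\cdot,e_1)e_1$ we obtain $\mathfrak m=F_\xi$, as
required. By the first part of the proof, all these choices are forced. A
bounded perturbation does not change the deficiency indices, so the last
assertion follows from (P1) and Theorem \ref{thm:crit}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $h_1\in\R$, and let $\{\lambda_k\}_k$ and $\{\mu_k\}_k$ be infinite real
sequences with no finite accumulation point. There exist $h_2>h_1$ and $J(g)$
such that $\sigma(J_{h_2}(g))=\{\lambda_k\}_k$ and
$\sigma(J_{h_1}(g))=\{\mu_k\}_k$ if and only if the following hold.
\begin{enumerate}[\ a)]
\item The sequences can be indexed by the same set of consecutive integers so
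that $\lambda_k<\mu_k<\lambda_{k+1}$.
\item $\sum_k(\mu_k-\lambda_k)|\lambda_k|^m<\infty$ for $m=0,1,2,\dots$
\item For $E=\bigcup_k(\lambda_k,\mu_k)$ we have $K_n(2)\to\infty$.
\end{enumerate}
In this case $h_2$ and $J(g)$ are unique, and $J=J^*$ if and only if
$K_n(0)\to\infty$.
\end{theorem}

\begin{proof}
The pair has the given spectra if and only if $\mathfrak m$ is meromorphic with
poles $\lambda_k$ and zeros $\mu_k$. By Section 2, this holds if and only if
the spectral shift function is an indicator function whose upward jumps are the
$\lambda_k$ and whose downward jumps are the $\mu_k$. An integrable function of
this kind exists only if a) holds, and then it equals $\chi_E$. Condition b)
says that $\chi_E$ has finite absolute moments. Now apply
Theorem \ref{thm:shift}.
\end{proof}

The uniqueness assertion in Theorem \ref{thm:main} is that of \cite{SW}.

\subsection{Examples}

Two elementary bounds make the criterion easy to apply. Let $x\in I_j$ and
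$x\ge0$. Then $|\varphi_k(x)|\ge|\varphi_k(\I)|$ for $k>j$, while
\eqref{eq:low} holds for $k<j$, and $|\varphi_j(\I)|\le\ell_j$. Hence
\begin{equation}\label{eq:lower}
w(x)\ge\jp x^{1-j}/\ell_j .
\end{equation}
Next, let all the intervals $I_k=[\alpha_k,\beta_k]$ lie in $[0,\infty)$. Since
$\re\frac{\beta_k-\I}{t-\I}\ge1$ on $I_k$, we get
\begin{equation}\label{eq:upper}
w(x)\le\frac{\jp{\beta_j}}{\ell_j}\prod_{k\ne j}
\frac{\jp{\beta_k}}{\dist(x,I_k)},\qquad x\in I_j .
\end{equation}

Let $r_1:=2$ and $r_k:=(6r_{k-1})^{4k}$, and let $0<t_k<1$. We shall use chains
made of groups $k=1,2,\dots$ The $k$-th group has either one or three intervals
in $[r_k,r_k+1]$, whose masses $\ell$ and mutual distances are at least
$t_k/8$. These are followed by the interval $[2r_k,2r_k+1]$, which lies outside
$E$. We call the group \emph{short} or \emph{long} accordingly.

Let $n_k\le4k-4$ be the number of intervals in the preceding groups. For $x$ in
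the $k$-th group, the preceding groups contribute to \eqref{eq:upper} at most
$(6r_{k-1}/r_k)^{n_k}\le r_k^{1-n_k}$. Each interval in a later group $l$
contributes $1+O(r_k/r_l)$, and the product of these factors is bounded.
Therefore, on the $k$-th group,
\begin{equation}\label{eq:groups}
\jp x^2w(x)\le
\begin{cases}
Cr_k^{4-n_k}t_k^{-1}&\text{if the group is short},\\
Cr_k^{6-n_k}t_k^{-3}&\text{if the group is long}.
\end{cases}
\end{equation}

\begin{example}\label{ex:many}
\emph{The test \eqref{eq:BS} fails for general sequences.} Let
$t_k:=r_k^{-k}$ and $N_k:=\lceil\exp(r_k^2)\rceil$. Let $E$ be the union of the
intervals
\[
\bigl(r_k+l/N_k,\ r_k+(l+t_k)/N_k\bigr),\qquad 0\le l<N_k,\quad k\ge1 .
\]
Conditions a) and b) hold. Use short groups, beginning with $[r_k,r_k+1]$. Then
$n_k=2k-2$, and \eqref{eq:groups} gives $\jp x^2w\le Cr_k^{6-k}$. So c) fails,
and the polynomials are not dense in $L_2(\nu)$.

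On the other hand, \eqref{eq:nu} shows that each atom $\lambda\in[r_k,r_k+1]$
has mass at most
\[
\frac C{N_k}\prod_{l=1}^{N_k}\Bigl(1+\frac{t_k}l\Bigr)\le CN_k^{-1/2}
\le C\exp(-r_k^2/2).
\]
Hence the series \eqref{eq:BS} diverges for every $B$ of exponential type with
infinitely many zeros, all in the support of $\nu$.
\end{example}

\begin{example}\label{ex:half}
\emph{There are sequences $\{\lambda_k\}_k$, $\{\mu_k\}_k$ that are the two
spectra of a limit point Jacobi operator, although $\{\lambda_k\}_k$,
$\{(\lambda_k+\mu_k)/2\}_k$ are not the two spectra of any Jacobi operator.}

Let $a_k:=3$ for $k\le10$, and $a_k:=3\cdot10^p$ for $10^p<k\le10^{p+1}$,
$p\ge1$. Put $t_k:=r_k^{-a_k}$ and $\delta_k:=t_kr_k^{-5k}$, and let
\[
E:=\bigcup_{k\ge1}\ (r_k,\ r_k+t_k-\delta_k)\cup(r_k+t_k,\ r_k+2t_k).
\]
Conditions a) and b) hold. We show that $K_n(0)\to\infty$, which also gives c).

Suppose that there are arbitrarily long chains with $w\le C$. Call an interval
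of a chain \emph{inner} if it carries $\chi_E$. Say that it \emph{uses}
$\Gamma_k:=[r_k,r_k+2t_k]$ if it meets $E\cap\Gamma_k$ in a set of positive
length. By alternation, a component of $E$ cannot meet two inner intervals, so
at most two of them use $\Gamma_k$. If two do, the interval $I_j$ between them
lies in $\Gamma_k$ and has $j\le4k$ and $\ell_j\le\delta_k$. For $k\geq2$ we
have $\jp x\le r_k^{1.1}$ on $\Gamma_k$, so \eqref{eq:lower} gives
$r_k^{5k-4.4k}\le C$. This is impossible for $k$ larger than some $k_0$.

Thus at most $10^p+k_0$ inner intervals use one of
$\Gamma_1,\dots,\Gamma_{10^p}$. In a long enough chain, let $I_j$ be the first
inner interval that uses none of them. Then $j\le2(10^p+k_0+1)$. If $\Gamma_k$
is the first set that $I_j$ uses, then $\ell_j\le4t_k$ and
$a_k\ge3\cdot10^p$. By \eqref{eq:lower},
\[
r_k^{\,3\cdot10^p-2.2(10^p+k_0+1)}\le4C ,
\]
which is false for large $p$.

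Now replace every component of $E$ by its left half. For the new set we can
form long groups from
\[
[r_k,\,r_k+\tfrac14t_k],\qquad[r_k+\tfrac58t_k,\,r_k+\tfrac78t_k],\qquad
[r_k+t_k,\,r_k+\tfrac54t_k],
\]
and short groups from the first of these intervals. Use short groups for
$10^p<k\le4\cdot10^p$, $p\ge1$, and long groups for all other $k$. Then
$n_{11}=40$. Suppose that $n_k\ge3\cdot10^p+6$ at $k=10^p+1$. Then
$n_k\ge9\cdot10^p+6$ at $k=4\cdot10^p+1$, and $n_k\ge33\cdot10^p+6$ at
$k=10^{p+1}+1$. By induction, for $k>10$ we have $n_k\ge a_k+4$ in the short
groups and $n_k\ge3a_k+6$ in the long ones. By \eqref{eq:groups}, $\jp x^2w$ is
bounded, and c) fails.

The measures $\sum_k(\mu_k-\lambda_k)\delta_{\lambda_k}$ of the two pairs
differ only by the factor $2$. So solvability is not equivalent to the density
of the polynomials for this measure.
\end{example}

\section{Dirichlet-Neumann conditions}

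We now use the normalization (DN). If $J(g)$ has discrete spectrum, the poles
of $m_0$ form $\sigma(J(g))$ and its zeros form $\sigma(J_\infty(g))$
\cite[Sec. 4]{SW}.

\begin{theorem}\label{thm:dn}
Let $\{\lambda_k\}_k$ and $\{\mu_k\}_k$ be infinite real sequences with no
finite accumulation point. There exists $J(g)$ such that
$\sigma(J(g))=\{\lambda_k\}_k$ and $\sigma(J_\infty(g))=\{\mu_k\}_k$ if and
only if the following hold.
\begin{enumerate}[\ a)]
\item The sequences interlace strictly, and the least and the greatest of all
their points, when they exist, belong to $\{\lambda_k\}_k$. We enumerate them
so that $\lambda_k<\mu_k<\lambda_{k+1}$, with the convention $\mu_k:=+\infty$
if $\lambda_k$ is the greatest point.
\item For $m=0,1,2,\dots$,
\[
\sum_{\lambda_k<0}(\mu_k-\lambda_k)|\lambda_k|^m+
\sum_{\lambda_k>0}(\lambda_k-\mu_{k-1})\lambda_k^m<\infty ,
\]
where a term with an infinite or undefined $\mu$ is omitted.
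\item For $E=\bigcup_k(\lambda_k,\mu_k)$ we have $K_n(2)\to\infty$.
\end{enumerate}
In this case $J(g)$ is unique, and $J=J^*$ if and only if $K_n(0)\to\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:exp}, (P1) and Theorem \ref{thm:crit}, the functions $m_0$
are exactly the $F_\xi$ for which $\xi\in X$, the set $Z(\xi)$ is infinite, and
$K_n(2)\to\infty$. Such a function is meromorphic with poles $\lambda_k$ and
zeros $\mu_k$ if and only if $\xi$ is an indicator function that jumps upward
exactly at the $\lambda_k$ and downward exactly at the $\mu_k$. Since
$\xi-\chi_{(0,\infty)}$ is integrable, a first or a last jump must be upward.
This is condition a), and then $\xi=\chi_E$. Condition b) says that
$\chi_E\in X$. The remaining assertions follow from (P1) and
Theorem \ref{thm:crit}.
\end{proof}

\begin{remark}
The first sentence of the proof does not use discreteness. It describes the
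functions $\pi^{-1}\arg m_0(x+\I0)$ for all operators $J(g)$, in analogy with
Theorem \ref{thm:shift}.
\end{remark}

\section*{Appendix: The exponential representation}

We prove Lemma \ref{lem:exp}. We use the Hamburger-Nevanlinna theorem
\cite[Theorem 3.2.1]{Akh}. It states that a holomorphic function with
non-negative imaginary part in the upper half-plane has an asymptotic expansion
$-\sum_{k\ge0}s_k\zeta^{-k-1}$ along $\I\R_+$, with real $s_k$, if and only if
it is the transform of a positive measure with moments $s_k$.

If $\xi\in X$, then $0\le\arg F_\xi\le\pi$ in the upper half-plane, and
$F_\xi-c$ has such an expansion. Hence $F_\xi=c+\widehat{\nu_\xi}$, where
$\nu_\xi$ has finite moments, and has total mass one in case (DN). The formula
for $\arg F_\xi(x+\I0)$ follows from the definition of $F_\xi$, and it shows
that the map is injective.

Conversely, let $F=c+\widehat\nu$, and put $\xi:=\pi^{-1}\arg F(x+\I0)$. The
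Herglotz representations of $\log F$ and $\log F_0$ give
\[
L(\zeta):=\log\frac{F(\zeta)}{F_0(\zeta)}=a+\int\Bigl(\frac1{x-\zeta}
-\frac x{1+x^2}\Bigr)(\xi-\xi_0)\,dx,\qquad a\in\R .
\]
Along $\I\R_+$, the function $L$ has an expansion in powers of $1/\zeta$ with
real coefficients and no constant term. In case (R) the theorem applies to $L$,
and it shows that $\xi\in X$ and $F=F_\xi$.

In case (DN) we have $x(\xi-\xi_0)\le0$. Since $\re L(\I y)\to0$ as
$y\to\infty$, monotone convergence gives
$\int|x|\jp x^{-2}|\xi-\xi_0|\,dx=-a<\infty$. Hence
$L(\zeta)=\int(\xi-\xi_0)(x-\zeta)^{-1}dx$, and
\[
\im\bigl(-\zeta L(\zeta)\bigr)=\im\zeta\int\frac{|x||\xi-\xi_0|}{|x-\zeta|^2}\,dx\ge0 .
\]
Apply the theorem to $-\zeta L(\zeta)$ minus its constant term. It shows that
$|x||\xi-\xi_0|\,dx$ has finite moments. So again $\xi\in X$ and $F=F_\xi$.

Finally, let $s_k$ and $u_k$ be the moments of $\nu_\xi$ and of $\xi-\xi_0$.
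The formal series $\exp\bigl(-\sum_ku_k\zeta^{-k-1}\bigr)$ equals
$1-\sum_ks_k\zeta^{-k-1}$ in case (R), and $\sum_ks_k\zeta^{-k}$ in case (DN).
Comparing coefficients gives the assertion on moments. \qed

\begin{thebibliography}{99}

\bibitem{Akh} N. I. Akhiezer, \emph{The Classical Moment Problem and Some
Related Questions in Analysis}, Hafner, New York, 1965.

\bibitem{AD} N. Aronszajn and W. F. Donoghue, On exponential representations of
analytic functions in the upper half-plane with positive imaginary part,
\emph{J. Analyse Math.} 5 (1956/57), 321--388.

\bibitem{Bak1} A. G. Bakan, Polynomial approximation in $L_p(R,d\mu)$. I,
arXiv:math/9810104.

\bibitem{Bak2} A. G. Bakan, Representation of measures with polynomial
denseness in $L_p(\R,d\mu)$, $0<p<\infty$, and its application to determinate
moment problems, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3579--3589.

\bibitem{BC} C. Berg and J. P. R. Christensen, Density questions in the
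classical theory of moments, \emph{Ann. Inst. Fourier} 31 (1981), no. 3,
99--114.

\bibitem{BD} C. Berg and A. J. Dur\'an, The index of determinacy for measures
and the $l^2$-norm of orthonormal polynomials, \emph{Trans. Amer. Math. Soc.}
347 (1995), 2795--2811.

\bibitem{BS} A. Borichev and M. Sodin, The Hamburger moment problem and
weighted polynomial approximation on discrete subsets of the real line,
\emph{J. Anal. Math.} 76 (1998), 219--264.

\bibitem{dB} L. de Branges, The Bernstein problem, \emph{Proc. Amer. Math.
Soc.} 10 (1959), 825--832.

\bibitem{dRKS} R. del Rio, M. Kudryavtsev and L. O. Silva, Inverse problems for
Jacobi operators II and IV, arXiv:1106.4598 and arXiv:1604.00099.

\bibitem{dRS} R. del Rio and L. O. Silva, Stability of determinacy and inverse
spectral problems for Jacobi operators, arXiv:1610.01699.

\bibitem{Hat} B. Hatino\u{g}lu, Inverse problems for Jacobi operators with
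mixed spectral data, arXiv:1909.03356.

\bibitem{Ker} S. Kerov, Interlacing measures, \emph{Amer. Math. Soc. Transl.
Ser. 2} 181 (1998), 35--83.

\bibitem{KN} M. G. Krein and A. A. Nudelman, \emph{The Markov Moment Problem
and Extremal Problems}, Amer. Math. Soc., Providence, 1977.

\bibitem{Lev} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions},
Amer. Math. Soc., Providence, 1980.

\bibitem{MP} M. Mitkovski and A. Poltoratski, Determinacy for measures,
arXiv:1406.0025.

\bibitem{Pol} A. Poltoratski, Bernstein's problem on weighted polynomial
approximation, \emph{Abel Symposia} 9 (2015), 147--171; arXiv:1110.2540.

\bibitem{Sch} K. Schm\"udgen, \emph{The Moment Problem}, Springer, Cham, 2017.

\bibitem{SW} L. O. Silva and R. Weder, On the two spectra inverse problem for
semi-infinite Jacobi matrices, \emph{Math. Phys. Anal. Geom.} 9 (2006),
263--290.

\bibitem{SW2} L. O. Silva and R. Weder, The two-spectra inverse problem for
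semi-infinite Jacobi matrices in the limit-circle case, arXiv:0707.1732.

\bibitem{Sim} B. Simon, The classical moment problem as a self-adjoint finite
difference operator, \emph{Adv. Math.} 137 (1998), 82--203.

\bibitem{Tes} G. Teschl, Trace formulas and inverse spectral theory for Jacobi
operators, \emph{Comm. Math. Phys.} 196 (1998), 175--202.

\end{thebibliography}
\end{document}
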